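# Tight Turnstile Streaming Bounds for $k$-Means Clustering with Assignments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the memory needed to output both the centers and the assignment of a $(1+\epsilon)$-approximate $k$-means clustering of a matrix $A\in\mathbb R^{n\times d}$ given in a turnstile stream. Dexter, Drineas, Woodruff and Yasuda proved an upper bound of $\tilde O(n/\epsilon^2+dk/\epsilon)$ and a lower bound of $\tilde\Omega(n/\epsilon+dk/\epsilon)$, and asked which is correct. We show that for every $d$, every $2\le k\le n/2$ and every $n\ge\epsilon^{-2}$, the one-pass space complexity is
$$\tilde\Theta\Big(\min\Big\{nd,\ \frac n\epsilon\min\Big\{k,\frac1\epsilon\Big\}+\frac{dk}\epsilon\Big\}\Big).$$
We also raise their lower bound for any constant number of passes to the optimal $\Omega(n/\epsilon^2)$, using quasi-polynomially many centers. For sparse dictionary learning, we remove the discreteness assumption from their streaming algorithm and the bit complexity assumption from their PTAS.

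## 1 Introduction

Clustering and sparse coding both summarize a dataset by $k$ prototypes, together with a short code expressing each point in terms of the prototypes. We ask how much memory is needed to recover both parts of this summary when the data arrive as additive updates.

**Definition 1.1** (Clustering and dictionary learning). For $A\in\mathbb R^{n\times d}$ with rows $a_i$ and a set $\mathcal X\subseteq\mathbb R^{n\times k}$, let
$$\mathsf{OPT}=\inf_{X\in\mathcal X,\ D\in\mathbb R^{k\times d}}\|A-XD\|_F^2 .$$
In *$k$-means clustering*, the rows of $X$ must be standard basis vectors. In *$r$-sparse dictionary learning*, each row has at most $r$ nonzero entries. A *$(1+\epsilon)$-approximate solution* is a pair $(X,D)$ of cost at most $(1+\epsilon)\mathsf{OPT}$. If $\mathsf{OPT}$ is zero and is not attained, no such pair exists and nothing is required.

**Definition 1.2** (Turnstile stream). The matrix $A$ starts at zero and receives additive updates to single entries. All values are integers bounded by a fixed, sufficiently large polynomial in $nd$. An algorithm must succeed with probability $9/10$, and its *space* is the number of bits it keeps between updates.

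We do not charge for random bits or for the final decoding, and our lower bounds hold even so. Throughout, $2\le k\le n/2$ and $\epsilon\le1/100$. The notation $\tilde O,\tilde\Theta$ hides factors of $\log(nd)$.

Dexter, Drineas, Woodruff and Yasuda [DDWY23] introduced this version of the problem. They gave a one-pass algorithm using $\tilde O(n/\epsilon^2+dk/\epsilon)$ space when $n,d>\mathrm{poly}(k/\epsilon)$. Their main lower bound is $\tilde\Omega(n/\epsilon)$, for $k=d=\tilde O(1/\epsilon)$ and any constant number of passes. They also derived an $\tilde\Omega(dk/\epsilon)$ bound from [Woo14a], and proved an $\Omega(n/\epsilon^2)$ bound for the different task of assigning points to arbitrary query centers. They left the gap between $n/\epsilon$ and $n/\epsilon^2$ as their main streaming question.

To our knowledge these have remained the best bounds. Recent work on streaming clustering, such as [WWXZ26, GJK+26], concerns streams of whole points and outputs centers or coresets.

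### 1.1 Our contributions

#### 1.1.1 Clustering in one pass

**Theorem 1.3.** *Let*
$$S^*=\min\Big\{nd,\ \frac n\epsilon\min\Big\{k,\frac1\epsilon\Big\}+\frac{dk}\epsilon\Big\}.$$
*Every one-pass turnstile algorithm for $(1+\epsilon)$-approximate $k$-means uses $\Omega(S^*)$ bits. If $\max\{n,d\}\ge\epsilon^{-2}$ or $k\ge1/\epsilon$, then $O(S^*\log^2(nd))$ bits suffice.*

Thus neither earlier bound is the answer for all $k$. For constant $k$, about $1/\epsilon$ bits per point suffice, which is below the $\epsilon^{-2}$ dimensions used by Johnson–Lindenstrauss methods [MMR19]. The requirement grows linearly in $k$ until it reaches $\epsilon^{-2}$ at $k=1/\epsilon$. For smaller $k$, our bound matches the leading term known for unconstrained rank-$k$ approximation [BWZ16].

#### 1.1.2 Clustering in several passes

**Theorem 1.4.** *For every sufficiently small $\epsilon$ there are $k,d\le2^{O(\log^3(1/\epsilon))}$ such that, for all $n\ge k^2d$, every $p$-pass turnstile algorithm for $(1+\epsilon)$-approximate $k$-means uses $\Omega(n/(p\epsilon^2))$ bits. For every fixed $\eta>0$, a bound of $\Omega(n/(p\epsilon^{2-\eta}))$ holds with $k,d\le\mathrm{poly}(1/\epsilon)$.*

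For constant $p$, the first bound matches the one-pass upper bound up to logarithmic factors. Any improvement of this kind needs a larger $d$ than [DDWY23] use, since their lower bound is already $\tilde\Omega(nd)$.

#### 1.1.3 Sparse dictionary learning

The streaming algorithm of [DDWY23] for dictionary learning requires $X$ to have bounded integer entries. They ask whether this restriction can be lifted, and our algorithm does not need it.

**Theorem 1.5.** *A $(1+\epsilon)$-approximate solution to $r$-sparse dictionary learning, with arbitrary real coefficients, can be found in one pass using $\tilde O(nr/\epsilon^2+dk/\epsilon)$ bits.*

Section 4 gives a short answer to their question about the bit complexity assumption in their PTAS.

**Notation.** We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and view matrices as vectors when applying sketches. The letter $C$ denotes absolute constants that may change from line to line.

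## 2 Turnstile streaming algorithms

One algorithm serves both problems. It reconstructs a noisy copy of $A$ from a linear sketch and solves the problem on that copy. Let $\mathcal K$ be the closure of $\{XD:X\in\mathcal X,\ D\in\mathbb R^{k\times d}\}$. For $k$-means this set of products is already closed.

**Algorithm 1.** Given $m<nd$:

1. Draw independent $W_0,W_1\in\mathbb R^{m\times nd}$ with i.i.d. $N(0,1/m)$ entries, rounded to multiples of $(nd)^{-3}$. Maintain $W_0A$ and $W_1A$.
2. Let $Y_0\in\mathcal K$ minimize $\|W_0A-W_0Y\|$.
3. Set $\tilde A=Y_0+W_1^\top(W_1A-W_1Y_0)$, and let $\hat Y$ be a point of $\mathcal K$ nearest to $\tilde A$.
4. Output a feasible factorization of $\hat Y$. If there is none, output a feasible pair whose product is within $\epsilon\|W_0A-W_0\hat Y\|$ of $\hat Y$.

Step 3 is one step of iterative hard thresholding [BD09] with fresh measurements. As in [DDWY23], decoding is not efficient.

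**Theorem 2.1.** *Algorithm 1 returns a $(1+O(\epsilon))$-approximate solution with probability $9/10$ when $m$ is a large enough constant times*

- *(a) $nr\log(nd)/\epsilon^2+dk/\epsilon$, for dictionary learning;*
- *(b) $n\log k/\epsilon^2+dk/\epsilon$, for $k$-means;*
- *(c) $(n+d)k/\epsilon+k\log n/\epsilon^3$, for $k$-means.*

Each counter needs $O(\log(nd))$ bits, and if $m\ge nd$ we store $A$ instead. After rescaling $\epsilon$, part (a) gives Theorem 1.5. Parts (b) and (c) give the upper bound of Theorem 1.3 for $k\ge1/\epsilon$ and $k<1/\epsilon$, respectively.

The matrix $\tilde A$ is essentially $A+\sigma G$, where $G$ is standard Gaussian and $\sigma^2=O(\mathsf{OPT}/m)$. A union bound gives an error linear in $\sigma$, which yields (a) and (b). Part (c) needs a quadratic error. In quantization, such rates are usually derived from an assumed margin condition [Lev15]. The next lemma needs no assumption, because the effect of the noise can be imitated by translating all the centers.

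**Lemma 2.2** (Translation lemma). *For $k$-means, every fixed $D\in\mathbb R^{k\times d}$ and every $\sigma\ge0$,*
$$\mathbb E\max_{X\in\mathcal X}\Big\{2\sigma\langle G,XD\rangle-\|A-XD\|^2\Big\}\le-\mathsf{OPT}+nk\sigma^2 .$$

*Proof.* Let $c_j$ and $g_i$ be the rows of $D$ and $G$. The left side equals $\sum_i\mathbb E\max_j\{2\sigma\langle g_i,c_j\rangle-\|a_i-c_j\|^2\}$. It is unchanged if every $g_i$ is replaced by the same standard Gaussian vector $g$ in the span of the $c_j$. Now
$$2\sigma\langle g,c_j\rangle-\|a_i-c_j\|^2=-\|a_i-(c_j-\sigma g)\|^2+2\sigma\langle g,a_i\rangle+\sigma^2\|g\|^2 .$$
For every $g$, the centers $c_j-\sigma g$ have cost at least $\mathsf{OPT}$. Finally, $\mathbb Eg=0$ and $\mathbb E\|g\|^2\le k$. ∎

The proof of Theorem 2.1 is in Appendix B.

## 3 Streaming lower bounds for Euclidean $k$-means clustering

### 3.1 Lower bounds for one pass

The next two theorems give the lower bound of Theorem 1.3.

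**Theorem 3.1.** *Every one-pass algorithm uses $\Omega(n\min\{d,k/\epsilon,1/\epsilon^2\})$ bits.*

**Theorem 3.2.** *Every one-pass algorithm uses $\Omega(d\min\{n,k/\epsilon\})$ bits.*

Theorem 3.2 is essentially the bound that [DDWY23] derive from [Woo14a], and we include a direct proof covering all parameters. We sketch Theorem 3.1 here and prove both in Appendix C.

**The hard instance: ties on a complete graph.** Alice inserts random signs in $L^2$ columns. Bob then picks $k$ of these columns. To most rows he adds a vector $Le_u$, which pins a center in place. To $F$ random rows he adds $L(e_u+e_v)$, which is tied between two centers. Alice's signs decide the ties, and deciding them correctly is worth about $FL$.

Planting copies of the centers is an idea of [DDWY23]. The points $e_u+e_v$ come from the vertex cover reduction of [ACKS15].

**Cost calculations.** An algorithm might instead profit from the ties by moving the centers. However, the ties at one center pull it in $k-1$ orthogonal directions, so moving the centers is worth only $O(F^2L^2/(nk))$. We can therefore take $F$ of order $nk/L$, provided $k\lesssim L$. The total cost is $O(nL^2)$, so the ties must be decided once $\epsilon\lesssim k/L^2$. This forces $\Omega(nL^2)$ bits.

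### 3.2 Lower bounds for several passes

In that instance only two centers compete for each tie, and a further pass can compare them cheaply. For several passes we need each point to be tied among about $\epsilon^{-2}$ centers, with the centers still stable. Affine geometry provides this. Points are indicator vectors of flats, and centers are indicator vectors of their hyperplanes. This is the incidence structure behind Grassmann graphs [KMS17]. Related set-system instances have been used for computational hardness of $k$-means [CKL22, KM26].

**Theorem 3.3.** *Let $q$ be prime, let $\ell\ge2$, and suppose $Q=q^{\ell+1}$ exceeds an absolute constant. Let $d=Q^{3\ell+10}$. There is $k\le d^{\ell+1}$ such that, for $n\ge k^2d$ and $\epsilon\le10^{-3}Q^{-1/2}$, every $p$-pass algorithm uses $\Omega(nQ/(pq))$ bits.*

For the first part of Theorem 1.4, take $q=2$ and $Q=\Theta(\epsilon^{-2})$. For the second, fix $\ell\ge\max\{2,2/\eta\}$ and choose $q=\Theta_\ell(\epsilon^{-2/(\ell+1)})$ by Bertrand's postulate. As in [DDWY23], we reduce from set disjointness. The proof is in Appendix D.

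## 4 PTAS for sparse dictionary learning

The PTAS of [DDWY23] assumes entries of constant bit length and takes time $\exp((8k^{3r})^{O(k^{2r+1})}\log n)$. Combining two known techniques removes the assumption and makes the exponent of $n$ polynomial. We search spans of few input rows, as in [DRVW06], and enumerate sign patterns, as in [IKI94, BFG+25].

**Theorem 4.1.** *If $A$ has $b$-bit integer entries, a $(1+\epsilon)$-approximate solution with real algebraic entries can be found deterministically in time $n^{O(k^2\log k/\epsilon)}\,2^{\mathrm{poly}(k/\epsilon)}\,\mathrm{poly}(d,b)$.*

The proof is in Appendix E.

## 5 Open directions

1. Our one-pass bounds need not match when $k/\epsilon<n,d<\epsilon^{-2}$. What is the complexity of these small instances?
2. Does the multi-pass bound $\Omega(n/\epsilon^2)$ hold with $k=\mathrm{poly}(1/\epsilon)$?
3. Is the term $nr/\epsilon^2$ in Theorem 1.5 optimal when $r\le k/2$?

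## A Preliminaries

We use three standard facts [Ver18].

- A $\lambda$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t\lambda$ with probability at most $e^{-t^2/2}$.
- A matrix with $m$ rows and i.i.d. $N(0,1/m)$ entries preserves all norms in a fixed subspace of dimension at most $m/C$ to within $1\pm0.1$, except with probability $e^{-m/C}$.
- An $a\times b$ matrix of random signs has squared operator norm at most $C(a+b)$ with probability $0.999$.

**Lemma A.1.** *Suppose $\mathbb Ee^{\langle x,u\rangle}\le e^{\nu^2\|u\|^2/2}$ for all $u$. Given at most $e^H$ orthogonal projections of rank at most $t$, where $t\ge1$, with probability $0.999$ all of them satisfy $\|Px\|^2\le C\nu^2(t+H)$.*

*Proof.* The unit sphere of each range has a $1/2$-net of size at most $5^t$, and $\|Px\|\le2\max_u\langle x,u\rangle$ over this net. Apply the Chernoff bound and a union bound. ∎

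**Fact A.2** [BPR06]. *A family of $N$ real polynomials of degree at most $t$ in $v$ variables realizes at most $(CNt)^v$ sign vectors in $\{-1,0,1\}^N$.*

## B Missing proofs for Section 2

Let $Y^*\in\mathcal K$ be nearest to $A$, and write $\mathrm{exc}(Y)=\|A-Y\|^2-\mathsf{OPT}$. For $X\in\mathcal X$, let $P_X$ be the orthogonal projection of $\mathbb R^{n\times d}$ onto $\{XD:D\in\mathbb R^{k\times d}\}$. Let $\Pi_X$ be the orthogonal projection onto the span of $A-P_XA$. Their ranks are at most $kd$ and $1$.

### B.1 Reduction to Gaussian noise

**Lemma B.1.** *There is $\mathcal N\subseteq\mathcal X$ of size at most $e^H$ such that every $X\in\mathcal X$ has some $X'\in\mathcal N$ with $\|P_X-P_{X'}\|_{\rm op}\le(nd)^{-2}$ and $\|\Pi_X-\Pi_{X'}\|_{\rm op}\le(nd)^{-2}$. Here $H=n\ln k$ for $k$-means, and $H=Cnr\log(nd)$ for dictionary learning.*

*Proof.* For $k$-means take $\mathcal N=\mathcal X$. For dictionary learning, cover $\mathcal X$ by at most $k^{nr}2^{k+1}$ pieces, by fixing the following:

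- an $r$-set containing the support of each row;
- a set of columns forming a basis of the column space;
- whether $A=P_XA$.

On each piece, Cramer's rule writes the entries of $P_X$ and $\Pi_X$ as ratios of polynomials of degree $O(k)$ in $nr$ variables, with positive denominators.

Compare every entry with every multiple of $(nd)^{-3}$ in $[-1,1]$. By Fact A.2 there are $(nd)^{O(nr)}$ possible outcomes, and we keep one $X'$ for each. Two matrices with the same outcome give projections that agree entrywise to within $(nd)^{-3}$. ∎

In all three cases of Theorem 2.1 we have $C(kd+H)\le m<nd$. In particular, $nd$ is large. With probability $0.99$, both $W_i$ have operator norm at most $C\sqrt{nd}$. Rounding changes each by at most $(nd)^{-2}$ in operator norm.

With probability $0.99$, the unrounded $W_0$ preserves norms to within $1\pm0.1$ on the range of $P_{X'}+\Pi_{X'}$, for all $X'\in\mathcal N$. Every residual $A-XD$ lies in the range of $P_X+\Pi_X$. Lemma B.1 and continuity therefore give
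$$\tfrac23\|A-Y\|\le\|W_0(A-Y)\|\le\tfrac43\|A-Y\|\qquad\text{for all }Y\in\mathcal K. \tag{1}$$
So $Y_0$ exists and $\|A-Y_0\|\le2\sqrt{\mathsf{OPT}}$. We fix such a $W_0$. If $Y_0=A$ then $\hat Y=A$, so assume $Y_0\ne A$.

**Lemma B.2.** *We can write $\tilde A=A+\sigma G+E$, where $G$ is standard Gaussian and independent of the scalar $\sigma$. With probability $0.98$, both $\sigma$ and $\|E\|$ are at most $C\sqrt{\mathsf{OPT}/m}$.*

*Proof.* Let $R=A-Y_0$ and $u=R/\|R\|$. Let $W$ be the unrounded $W_1$, and put $\xi=Wu$. Then
$$W^\top Wu=\|\xi\|^2u+(I-uu^\top)W^\top\xi .$$
The matrix $W(I-uu^\top)$ is independent of $\xi$. Hence the last term equals $\frac{\|\xi\|}{\sqrt m}(G-\langle G,u\rangle u)$ for a standard Gaussian $G$ independent of $\xi$, on a suitably enlarged probability space.

Put $\sigma=\|R\|\|\xi\|/\sqrt m$. Then $E$ equals $\big(\|R\|(\|\xi\|^2-1)-\sigma\langle G,u\rangle\big)u$ plus a rounding error of norm $O(\|R\|(nd)^{-3/2})$. Since $\|\xi\|^2$ has mean $1$ and variance $2/m$, Chebyshev's inequality finishes the proof. ∎

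### B.2 Proof of Theorem 2.1

Let $e=\mathrm{exc}(\hat Y)$. By (1), Step 4 increases the distance to $A$ by a factor of at most $1+2\epsilon$. It therefore suffices to show $e=O(\epsilon\,\mathsf{OPT})$. Expanding $\|\tilde A-\hat Y\|^2\le\|\tilde A-Y^*\|^2$ gives
$$e\le2\langle\sigma G+E,\ \hat Y-Y^*\rangle. \tag{2}$$

**Parts (a) and (b).** By Lemmas A.1 and B.1 and the bound $\|G\|\le C\sqrt{nd}$, with probability $0.99$ every $X\in\mathcal X$ satisfies
$$\|P_XG\|^2\le C(kd+H),\qquad\|\Pi_XG\|^2\le CH. \tag{3}$$
For $Y=XD$, split $A-Y$ into the orthogonal parts $A-P_XA$ and $P_XA-Y$. The first has squared norm at least $\mathsf{OPT}$, so the second has squared norm at most $\mathrm{exc}(Y)$. Thus
$$|\langle G,A-Y\rangle|\le C\sqrt{H(\mathsf{OPT}+\mathrm{exc}(Y))}+C\sqrt{(kd+H)\,\mathrm{exc}(Y)},$$
and this extends to all of $\mathcal K$ by continuity.

Apply this to $\hat Y$ and $Y^*$ in (2), and use $\|\hat Y-Y^*\|\le2\sqrt{\mathsf{OPT}+e}$ for the term involving $E$. We get
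$$e\le C\sqrt{\mathsf{OPT}/m}\,\Big(\sqrt{H\,\mathsf{OPT}}+\sqrt{(kd+H)e}\Big),$$
and hence
$$e\le C\Big(\sqrt{\frac Hm}+\frac{kd+H}m\Big)\mathsf{OPT}. \tag{4}$$
This proves (a) and (b).

**Part (c).** Here $H\le nk$, so (4) gives $e\le\mathsf{OPT}$. We refine this by bounding an offset process, in the style of [LRS15].

Let $s=\lceil1/\epsilon\rceil$. Let $\mathcal F$ be the set of $k\times d$ matrices whose rows are averages of $s$ rows of $A$, with repetition allowed. Then $|\mathcal F|\le n^{ks}$. For $D\in\mathcal F$ define
$$Z_D=\max_{X:\ \|A-XD\|^2\le4\mathsf{OPT}}\Big\{4\sigma\langle G,XD-Y^*\rangle-\mathrm{exc}(XD)\Big\},$$
discarding those $D$ for which no such $X$ exists.

Condition on $\sigma$. Lemma 2.2, applied with $2\sigma$, gives $\mathbb EZ_D\le4nk\sigma^2$. Moreover, $Z_D$ is $12\sigma\sqrt{\mathsf{OPT}}$-Lipschitz in $G$. So with probability $0.99$,
$$\max_{D\in\mathcal F}Z_D\le4nk\sigma^2+C\sigma\sqrt{\mathsf{OPT}\cdot ks\log n}. \tag{5}$$
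By the choice of $m$, the right side is $O(\epsilon\,\mathsf{OPT})$.

Write $\hat Y=\hat X\hat D$ and $P=P_{\hat X}$. The mean of $s$ random points of a cluster has expected squared distance from the centroid equal to $1/s$ times the cluster's variance [IKI94]. Hence some $D'\in\mathcal F$ gives a matrix $Y'=\hat XD'$ with
$$\|Y'-PA\|^2\le\epsilon\|A-PA\|^2\le2\epsilon\,\mathsf{OPT}.$$
By orthogonality, $\mathrm{exc}(Y')\le e+2\epsilon\,\mathsf{OPT}$, so $\hat X$ is admissible in $Z_{D'}$. Also $\|\hat Y-Y'\|\le\sqrt e+\sqrt{2\epsilon\,\mathsf{OPT}}$.

The difference $\hat Y-Y'$ lies in the range of $P$, and (3) gives $\sigma\|PG\|=O(\sqrt{\epsilon\,\mathsf{OPT}})$. Doubling (2) and using (5),
$$\begin{aligned}2e&\le4\sigma\langle G,Y'-Y^*\rangle+4\sigma\|PG\|\,\|\hat Y-Y'\|+4\|E\|\,\|\hat Y-Y^*\|\\&\le e+O(\epsilon\,\mathsf{OPT})+O\big(\sqrt{\epsilon\,\mathsf{OPT}\cdot e}\big).\end{aligned}$$
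Thus $e=O(\epsilon\,\mathsf{OPT})$. The failure probabilities sum to less than $1/10$. ∎

## C Proofs of the one-pass lower bounds

In both reductions, Alice inserts a uniformly random $x\in\{\pm1\}^I$ on a set $I$ of entries. She sends the $S$-bit memory state to Bob, who adds an independent random matrix $B$ and reads the output.

### C.1 An indexing lemma

**Lemma C.1.** *Let $J$ be an entry chosen by Bob, uniform on $I$ and independent of $x$ and of the algorithm's randomness. If $\xi\in[-1,1]$ is computed from Bob's view, then $\mathbb E[\xi x_J]\le\sqrt{2S/|I|}$.*

*Proof.* Let $\mathcal M$ consist of the message and the algorithm's random bits, and put $\bar x_j=\mathbb E[x_j\mid\mathcal M]$. The bits of $x$ are independent, so $\sum_j\mathsf I(x_j;\mathcal M)\le S$. Pinsker's inequality gives $\sum_j\mathbb E\bar x_j^2\le2S$. Finally, $\mathbb E[\xi x_J]=\mathbb E[\xi\bar x_J]\le(\mathbb E\bar x_J^2)^{1/2}$. ∎

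### C.2 Proof of Theorem 3.2

Let $t=k-1$ and $N=\min\{n,\lfloor t/(100\epsilon)\rfloor\}$, so $N\ge t$. Take $I=[N]\times[d]$. Bob selects $t$ distinct random rows among the first $N$, and adds $j(nd)^2e_1$ to the $j$th of them.

Then $\mathsf{OPT}\le Nd$, and placing a selected row in a cluster with any other row costs more than $2Nd$. So every $(1+\epsilon)$-approximate solution makes the selected rows singletons and puts all other rows in one cluster. That cluster costs at least $\mathsf{OPT}$. The selected rows therefore have total squared error at most $\epsilon Nd\le td/100$.

By subtracting $B$ and taking signs, Bob recovers $99\%$ of Alice's entries in the selected rows. His guess $\xi$ for a random such entry $J$ satisfies $\mathbb E[\xi x_J]\ge0.9\cdot0.98-0.1>3/4$. Lemma C.1 gives $S=\Omega(Nd)$. ∎

### C.3 Cost lower bound for pins and ties

Fix a set $U$ of $\kappa\ge2$ coordinates. Let the rows of $B$ consist of

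- *pins*: at least $w$ copies of $e_u$ for each $u\in U$;
- *ties*: exactly $\mu$ copies of $e_u+e_v$ for each pair $\{u,v\}\subseteq U$.

There are $F=\mu\binom\kappa2$ ties. Given a matrix $Y$ of the same shape, define its *rounding* $Y'$ as follows. On a pin, $Y'$ equals $B$. On a tie $e_u+e_v$ whose row in $Y$ is $z$, the *winner* is whichever of $u,v$ has the larger entry in $z$, or the smaller index if the entries are equal. The row of $Y'$ is the basis vector of the winner.

**Lemma C.2.** *If $Y$ has at most $\kappa$ distinct rows, then*
$$\|B-Y\|^2\ge F+\tfrac12\|Y-Y'\|^2-C\mu^2\kappa^2/w .$$

*Proof.* Call the distinct rows of $Y$ centers. For a tie with center $z$, winner $u$ and loser $v$, we have $\|e_u+e_v-z\|^2=1+\|z-e_u\|^2-2z_v$. Hence
$$\|B-Y\|^2=F+\|Y-Y'\|^2-2\sum_{\rm ties}z_v ,$$
and it suffices to prove $\sum_{\rm ties}z_v\le\frac14\|Y-Y'\|^2+C\mu^2\kappa^2/w$.

For a center $z$, let $u^*\in U$ be its largest coordinate in $U$, with equalities broken as above. Put $\phi_z=\|z-e_{u^*}\|=\min_{u\in U}\|z-e_u\|$ and $\psi_z=\min\{\phi_z,1/2\}$.

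*Pins.* Distinct vectors $e_u$ that lie at distance less than $1/2$ from a center have distinct nearest centers. Match the remaining centers injectively to the remaining $e_u$. This shows that the pins contribute at least $w\sum_z\psi_z^2$ to $\|Y-Y'\|^2$.

*Ties.* Call a tie *profitable* if $z_v>\frac14\|z-e_u\|^2$. The other ties contribute to $\sum z_v$ at most a quarter of their share of $\|Y-Y'\|^2$.

Consider a profitable tie. Since $z_v\le\|z-e_u\|$, we have $\|z-e_u\|<4$. Thus $\|z\|<5$ and $\phi_z\le8\psi_z$. If $u\ne u^*$, then $\|z-e_u\|^2\ge(1-z_u)^2+z_u^2\ge1/2$, so $z_u\ge z_v>1/8$. Each center therefore has at most $1601$ different winners among its profitable ties.

The loser is never $u^*$, so each such winner accounts for at most $\mu\sum_{v\in U\setminus\{u^*\}}|z_v|\le\mu\sqrt\kappa\,\phi_z$. Altogether, the profitable ties contribute at most
$$C\mu\sqrt\kappa\sum_z\psi_z\le\frac w4\sum_z\psi_z^2+C^2\mu^2\kappa^2/w .$$
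The first term is at most a quarter of the pins' share of $\|Y-Y'\|^2$. ∎

### C.4 Proof of Theorem 3.1

Let $T=\min\{d,k/\epsilon,1/\epsilon^2\}$. If $T>n$, Theorem 3.2 already gives $\Omega(nd)$. If $T$ is bounded by a constant, note that a matrix with rows in $\{0,e_1\}$ has $\mathsf{OPT}=0$ and must be output exactly, which takes $\Omega(n)$ bits. So assume that $T\le n$ and that $T$ is large.

**Parameters.** Let $\beta>0$ be a small constant. The constants $C$ below do not depend on $\beta$. Set
$$L=\lfloor\beta\sqrt T\rfloor,\qquad\kappa=\min\{k,\lfloor\beta L\rfloor\},\qquad n'=\lceil\beta^2n\rceil,\qquad w=\lfloor n/(3\kappa)\rfloor .$$
Then $\kappa\ge2$ and $L^2\le\min\{d,\beta^2n\}$. Also $\epsilon L^2\le\min\{k,\beta L\}\le2\kappa$.

Since $\kappa L\le\beta^3n$, we have $\beta n\kappa/L\ge\kappa^2$. We can therefore choose an integer $\mu\ge1$ such that $F=\mu\binom\kappa2$ satisfies
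$$\tfrac12\beta n\kappa\le FL\le\beta n\kappa .$$
In particular, $F\le n'$ and $\mu\le4\beta n/(\kappa L)$.

**The instance.** Alice's entries are $I=[n']\times[L^2]$. Bob turns the last $k-\kappa$ rows into the vectors $j(nd)^2e_1$ for $1\le j\le k-\kappa$. The other rows, of which there are at least $n/2$, are *active*.

Bob picks a uniformly random ordered set $U$ of $\kappa$ coordinates in $[L^2]$. On the active rows he adds $L$ times the matrix of Section C.3. He places its $F$ ties in uniformly random distinct rows of $[n']$, and spreads the pins evenly over the remaining active rows. From now on, $B$ denotes this scaled matrix and all matrices are restricted to the active rows.

Let $Y^\circ$ equal $B$ on pins, and send each tie $L(e_u+e_v)$ in row $i$ to whichever of $Le_u,Le_v$ has the larger value among $x_{iu},x_{iv}$. Together with singletons for the inactive rows, this is a feasible solution. Its cost is at most $2n'L^2+2FL^2\le4n'L^2\le n^2$.

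Hence, in any $(1+\epsilon)$-approximate solution, the inactive rows are singletons. Its active part $Y$ then has at most $\kappa$ distinct rows, and
$$\|A-Y\|^2-\|A-Y^\circ\|^2\le4\epsilon n'L^2\le C\beta^2n\kappa. \tag{6}$$

**Decoding.** Let $Y'$ be $L$ times the rounding of $Y/L$. Bob can compute it from the output. Lemma C.2 and the bound on $\mu$ give
$$\|B-Y\|^2\ge FL^2+\tfrac12\|Y-Y'\|^2-C\beta^2n\kappa .$$
The matrix $Y-Y'$ has rank at most $2\kappa$. With probability $0.999$ we have $\|x\|_{\rm op}^2\le C\beta^2n$, and then
$$2\langle x,Y-Y'\rangle\le2\sqrt{2\kappa}\,\|x\|_{\rm op}\|Y-Y'\|\le\tfrac12\|Y-Y'\|^2+C\beta^2n\kappa .$$
Since $A=x+B$ and $\|B-Y^\circ\|^2=FL^2$, it follows that
$$\begin{aligned}\|A-Y\|^2-\|A-Y^\circ\|^2&=\|B-Y\|^2-FL^2+2\langle x,Y^\circ-Y\rangle\\&\ge2\langle x,Y^\circ-Y'\rangle-C\beta^2n\kappa .\end{aligned}$$

Let $u(i)$ be the winner of the tie $\{u,v\}$ in row $i$. Combining the last display with (6), and taking $\beta$ small enough,
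$$\sum_{\text{ties }i}\big(\max\{x_{iu},x_{iv}\}-x_{i,u(i)}\big)\le\frac{C\beta^2n\kappa}L\le\frac F{100}.$$
This holds with probability at least $0.899$, and the sum never exceeds $2F$. Each maximum has expectation $1/2$, so $\mathbb E\sum_ix_{i,u(i)}\ge F/4$.

On the other hand, each of the two entries $(i,u)$ and $(i,v)$ of a given tie is uniform on $I$. Apply Lemma C.1 to each, with $\xi$ the indicator that it wins. This gives $1/4\le2\sqrt{2S/|I|}$, so $S=\Omega(n'L^2)=\Omega(nT)$. ∎

## D Proof of the multi-pass lower bound

### D.1 The hard instance

Identify the $d$ coordinates with the points of $\mathbb F_q^{(\ell+1)(3\ell+10)}$. A *flat* will mean an affine subspace of dimension $\ell+1$. It has $Q$ points. Let $k\le d^{\ell+1}$ be the number of affine subspaces of dimension $\ell$, each of which has $M=Q/q$ points.

The hyperplanes of a flat fall into $K=(Q-1)/(q-1)$ parallel classes of size $q$, and $M\le K\le2M$. Each $\ell$-dimensional subspace lies in at least $d/Q$ flats, and each flat has $qK\le2Q$ hyperplanes. So the set $\mathcal V$ of flats satisfies
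$$kd/(2Q^2)\le|\mathcal V|\le kd\le n .$$
Assign a flat $V_i$ to each row $i$, using each flat at most $2n/|\mathcal V|$ times.

For each row $i$ and class $\chi\in[K]$, independently choose a uniformly random hyperplane $U_{i\chi}$ of $V_i$ in that class. Put $w_{i\chi}=q\mathbf 1_{U_{i\chi}}-\mathbf 1_{V_i}$. For a hyperplane $U$ of $V_i$,
$$\langle w_{i\chi},\mathbf 1_U\rangle=\begin{cases}(q-1)M&\text{if }U=U_{i\chi},\\-M&\text{if }U\text{ is another hyperplane in class }\chi,\\0&\text{otherwise.}\end{cases} \tag{7}$$
Each $w_{i\chi}$ has mean zero, is orthogonal to $\mathbf 1_{V_i}$, and has squared norm at most $qQ$. By (7), for fixed $i$ these vectors range over mutually orthogonal subspaces.

Given $h\in\{0,1,2\}^{n\times K}$, let $\Lambda=\lceil\sqrt Q\rceil$ and define
$$x_i=\sum_\chi h_{i\chi}w_{i\chi},\qquad a_i=\Lambda\mathbf 1_{V_i}+x_i .$$
Then $\|a_i\|^2\le4Q^2+8Q^2=12Q^2$. By Hoeffding's lemma and orthogonality, the matrix $x$ with rows $x_i$ satisfies the hypothesis of Lemma A.1 with $\nu^2=4qQ$.

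### D.2 Cost calculations

Let $y_i$ be the center that a solution assigns to row $i$, and let $T_i$ be the set of coordinates where $y_i>1/100$. Call row $i$

- *long* if $\|y_i\|>7Q$;
- *regular* if it is not long and $T_i\cap V_i$ lies in a hyperplane $U_i$ of $V_i$;
- *exceptional* otherwise.

For a regular row, let $\chi(i)$ be the class of $U_i$. For any other row, let $\chi(i)=1$. These classes can be computed from the solution.

**Lemma D.1.** *Fix $h$. With probability $0.999$ over the hyperplanes, every $(1+\epsilon)$-approximate solution satisfies*
$$\sum_i\Big(\max_\chi h_{i\chi}-h_{i,\chi(i)}\Big)\le0.04\,n .$$

*Proof.* Define the gain $g_i(z)=\|a_i\|^2-\|a_i-z\|^2$, and put $\Gamma=2\Lambda(q-1)M\ge Q^{3/2}$. By (7), a hyperplane $U$ of $V_i$ in class $\chi$ satisfies
$$g_i(\Lambda\mathbf 1_U)\le\Lambda^2M+\Gamma h_{i\chi},$$
with equality when $U=U_{i\chi}$.

The $k$ vectors $\Lambda\mathbf 1_U$, over all $\ell$-dimensional $U$, form a feasible set of centers. Also $\epsilon\,\mathsf{OPT}\le12\epsilon nQ^2\le0.012\,n\Gamma$. So every $(1+\epsilon)$-approximate solution has
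$$\sum_ig_i(y_i)\ge n\Lambda^2M+\Gamma\sum_i\max_\chi h_{i\chi}-0.012\,n\Gamma. \tag{8}$$
We now bound the gain from above.

*Long rows* have $\|y_i\|>2\|a_i\|$, so their gain is negative.

*Exceptional rows* have $|T_i|\le49\cdot10^4Q^2\le Q^3$, and $V_i$ is the affine span of $\ell+2$ points of $T_i$. The set $T_i$ depends only on the center, so at most $kQ^{3\ell+6}$ flats occur among these rows. Hence there are at most $4nQ^{3\ell+8}/d=4n/Q^2$ exceptional rows, and their total gain is at most $48n$.

*Regular rows.* Put $\phi_i=y_i-\Lambda\mathbf 1_{U_i}$. Then
$$g_i(y_i)=g_i(\Lambda\mathbf 1_{U_i})+2\Lambda\langle\mathbf 1_{V_i\setminus U_i},y_i\rangle+2\langle x_i,\phi_i\rangle-\|\phi_i\|^2 .$$
The second term is at most $\Gamma/100$, because $y_i\le1/100$ on $V_i\setminus U_i$.

Let $\Phi$ have rows $\phi_i$ on regular rows and zero rows elsewhere. Each $\phi_i$ is determined by a center and an $\ell$-dimensional subspace. So $\Phi$ lies in one of $(k^2+1)^n$ fixed subspaces of dimension at most $k^2d\le n$. If $P$ projects onto that subspace, Lemma A.1 gives, with probability $0.999$ and for all solutions at once,
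$$2\langle x,\Phi\rangle-\|\Phi\|^2\le\|Px\|^2\le CqQ\,n\log k\le Cn\,Q^{4/3}\log^3Q .$$
Here we used $q\le Q^{1/3}$ and $\log k=O(\ell^2\log Q)$.

For large $Q$, this term and $48n$ together are at most $0.01\,n\Gamma$. Since $h\ge0$, summing over all rows gives
$$\sum_ig_i(y_i)\le n\Lambda^2M+\Gamma\sum_ih_{i,\chi(i)}+0.02\,n\Gamma .$$
Comparing with (8) proves the lemma. ∎

### D.3 Proof of Theorem 3.3

Deciding whether two subsets of an $N$-element set intersect, with error $1/3$, takes $\Omega(N)$ bits of public-coin communication. This holds even if the sets share at most one element [Raz92]. Take such an instance with $N=nK-n$.

The players append $n$ dummy elements that belong to both sets, and apply a public random bijection onto $[n]\times[K]$. Let $h$ be the sum of the two resulting indicator vectors. The matrix of Section D.1 is affine in $h$. With public hyperplanes, the players can therefore simulate $p$ passes of an $S$-bit algorithm using $2pS$ bits.

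Bob then sends the list of positions $(i,\chi(i))$, and Alice replies with her bits at those positions. This costs $O(n\log K)$ bits. They accept if a listed position holds a common element that is not a dummy. They never accept disjoint sets.

Suppose the sets intersect, so that $h$ has $n+1$ entries equal to $2$. A given row contains none of them with probability at most $(1-1/n)^n\le1/e$. By Lemma D.1 and the algorithm's success probability, the expected number of listed positions with $h=2$ is at least
$$(0.63-0.04-0.101)\,n>0.48\,n .$$
The list depends only on the permuted sets and on independent randomness. Given the permuted sets, the true common element is equally likely to be at any of the $n+1$ positions with $h=2$. It is therefore listed with probability at least $0.48\,n/(n+1)\ge1/3$.

Three independent repetitions reduce the error below $1/3$, so $pS+n\log K=\Omega(nK)$. Since $K\ge Q/q\ge Q^{2/3}$ is large, $S=\Omega(nQ/(pq))$. ∎

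## E Missing proofs for Section 4

**Proof of Theorem 4.1.** Assume that $1/\epsilon$ is an integer. We use three known results.

- By leverage score sampling [Woo14b], for every $X\in\mathbb R^{n\times k}$ there are a submatrix $A_I$ of $s=O(k\log k/\epsilon)$ rows and a matrix $R\in\mathbb R^{k\times s}$ with $\|A-XRA_I\|^2\le(1+\epsilon)\min_D\|A-XD\|^2$.
- For $N$ integer polynomials of degree $t$ in $v$ variables, all realizable sign vectors can be listed, each with a real algebraic witness, in time $(Nt)^{O(v)}$ times a polynomial in the bit length [BPR06, Ch. 13].
- One block of $v$ quantifiers can be eliminated from a formula in such polynomials with $v$ free variables, in time $(Nt)^{O(v^2)}$ times a polynomial in the bit length [BPR06, Ch. 14].

Enumerate all row sets $I$, and treat the $v=ks$ entries of $R$ as variables. For $T\subseteq[k]$ with $|T|\le r$, let $g_T(R)$ be the Gram determinant of the rows of $RA_I$ indexed by $T$, with $g_\emptyset=1$. Let $p_{iT}(R)$ be the Gram determinant of those rows together with $a_i$. When $g_T>0$, the squared distance from $a_i$ to their span is $p_{iT}/g_T$.

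List the realizable sign vectors of all the polynomials $g_T$ and $p_{iT}g_{T'}-p_{iT'}g_T$. Each sign vector determines an optimal support $T(i)$, with $g_{T(i)}>0$, for every row. It thus defines a rational function
$$f(R)=\sum_i\frac{p_{i,T(i)}(R)}{g_{T(i)}(R)}\qquad\text{on the domain where all }g_{T(i)}>0 .$$
There are at most $2^k$ distinct denominators, so $f$ has degree $O(k2^k)$. Every value of $f$ is the cost of a feasible solution. Conversely, for every feasible solution, some $f$ takes a value at most $1+\epsilon$ times its cost.

For each $f$, use quantifier elimination to find, if one exists, a point $R$ with $f(R)\le(1+\epsilon)f(R')$ for all $R'$ in the domain. This takes time $2^{\mathrm{poly}(k/\epsilon)}\mathrm{poly}(n,d,b)$. Output the best candidate found.

If $\mathsf{OPT}>0$, every $f$ has a positive infimum and yields a candidate, so the output costs at most $(1+\epsilon)^2\mathsf{OPT}$. If $\mathsf{OPT}=0$ is attained, some $f$ takes the value zero and yields a candidate of cost zero. There are $n^{O(ks)}2^{\mathrm{poly}(k/\epsilon)}$ functions $f$, which gives the stated time after rescaling $\epsilon$. ∎
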